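\documentclass[a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[hmargin=3cm,vmargin=3.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\RHom}{\mathbf{R}Hom}
\DeclareMathOperator{\modu}{mod}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\add}{add}
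\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\idim}{inj.dim}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\D}{\mathrm{D}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}

\title{Spherical Quotients of Gorenstein Orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the quotients $B=A/I$ of a Gorenstein order $A$ for which derived restriction of scalars is a spherical functor. The algebra $B$ need not be finite dimensional or Cohen--Macaulay, and only half of the Ext groups have to be checked. In dimension at most three, every idempotent ideal with perfect torsion quotient gives a spherical twist. In dimension $d\geq 2$, the finite dimensional idempotent quotients which occur are exactly the Iwanaga--Gorenstein algebras of self-injective dimension at most $d-2$. Whether it is enough for a finite dimensional $B$ to be perfect on one side turns out to be equivalent to the Gorenstein symmetry conjecture. We give applications to $G$-Hilbert schemes and to crepant resolutions of threefolds.
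\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Spherical twists, defined for objects in \cite{ST} and for functors in \cite{AL}, are among the few systematic sources of derived autoequivalences. Every surjection of algebras $p\colon A\to B$, with kernel $I$, supplies a candidate for a spherical functor, namely restriction of scalars
\[ F\colon \D(B)\to \D(A). \]
The twist around $F$ is $\cT=\RHom_A(I,-)$ by \cite{Go1}. When $A$ is a Gorenstein order, Godinho found the following sufficient condition for $F$ to be spherical.

\begin{thmx}[{\cite[\S3]{Go2}}]\label{A}
Let $A$ be a Gorenstein order over a local ring of dimension $d\geq1$. Suppose that $B$ is finite dimensional, is perfect as a right $A$-module, and is either self-injective or of finite global dimension. If $\Ext^k_A(B,B)=0$ for $k\neq0,d$, then $F$ is spherical, and its cotwist is the Nakayama functor of $B$ shifted by $[-d-1]$.
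\end{thmx}

The purpose of this paper is to replace Theorem~\ref{A} by a necessary and sufficient condition valid for all quotients, and to find out which finite dimensional algebras $B$ occur.

\subsection{Gorenstein orders}
Let $R$ be a Cohen--Macaulay algebra over a field $K$, not necessarily local, of Krull dimension $d$ and with canonical module $\omega$. Put $(-)^\dagger=\RHom_R(-,\omega)$. A module finite $R$-algebra $A$ is a \emph{Gorenstein order} if $A^\dagger\cong A$ as bimodules. We call an $R$-module \emph{torsion} if it vanishes at every minimal prime of $R$.

\begin{thmx}[\ref{main}]\label{B}
Let $A$ be a Gorenstein order, let $I$ be any ideal, and put $B=A/I$. Then $F$ is spherical if and only if $B$ is torsion, $B$ is perfect over $A$ on both sides, and
\[ \Ext^k_A(I,I)=0\quad\text{for } 1\leq k\leq d/2. \]
In this case the cotwist is $-\Lt_B B^\dagger[-1]$.
\end{thmx}

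Here $\Ext^k_A(I,I)$ is a quotient of $\Ext^k_A(B,B)$, and the two agree for $1\le k<d$ in the setting of Theorem~\ref{A}. No value of $k$ can be left out (\ref{sharp}). In low dimension the Ext condition disappears for idempotent ideals, whatever the dimension or depth of $B$.

\begin{thmx}[\ref{low}]\label{C}
Suppose that $d\leq3$ and $I=I^2$. If $B$ is torsion and perfect as a right $A$-module, then $F$ is spherical.
\end{thmx}

Both hypotheses on $B$ are necessary by Theorem~\ref{B}, and the statement is false for every $d\geq4$.

\subsection{Finite dimensional quotients}
Now let $R$ be local with residue field $K$. A finite dimensional algebra $B$ is \emph{Iwanaga--Gorenstein} if it has finite injective dimension over itself on both sides. This is precisely the class that should replace the two classes in Theorem~\ref{A}.

\begin{thmx}[\ref{class}]\label{D}
Let $d\geq2$, and let $B\ne0$ be a finite dimensional $K$-algebra. The following are equivalent.
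\begin{enumerate}
\item There are a Gorenstein order $A$ of dimension $d$ and an ideal $I=I^2$ such that $A/I\cong B$ and $F$ is spherical.
\item $B$ is Iwanaga--Gorenstein and $\idim B_B\leq d-2$.
\end{enumerate}
Allowing all $d\geq1$ and all ideals, the algebras which occur are exactly the Iwanaga--Gorenstein ones.
\end{thmx}

The order in (1) is constructed by mutating a cyclic cover of $(B\ltimes DB)[[t_1,\dots,t_d]]$, where $D=\Hom_K(-,K)$.

Theorem~\ref{A} only asks for $B$ to be perfect on the right. One would therefore like to delete the words ``self-injective or of finite global dimension'' and change nothing else. We prove that this is possible if $A$ has finite global dimension, if $d\leq2$, or if $d=3$ and $I=I^2$. We do not decide the general case, but we identify it exactly. The \emph{Gorenstein symmetry conjecture} \cite{AR} asserts that a finite dimensional algebra with $\idim B_B<\infty$ is Iwanaga--Gorenstein.

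\begin{thmx}[\ref{gsc}]\label{E}
Theorem~\ref{A} holds over $K$ without the hypothesis that $B$ is self-injective or of finite global dimension if and only if the Gorenstein symmetry conjecture holds over $K$.
\end{thmx}

See \cite{Sh} for recent work around this conjecture. A proof is claimed in the preprint \cite{Li}, which we have not verified and do not use. Dropping perfectness altogether is not possible if Tachikawa's second conjecture fails (\ref{tachikawa}), and a counterexample to that conjecture is given in \cite{OAI}.

\subsection{Skew group algebras and crepant resolutions}
Since Theorem~\ref{C} needs no local hypothesis, it applies directly to the McKay correspondence.

\begin{corx}[\ref{mckay}]\label{F}
Let $G\subset\SL(3,\C)$ be any finite subgroup. Every nonzero idempotent ideal of $\C[x,y,z]\#G$ induces a spherical twist of $\Db(\coh G\text{-}\mathrm{Hilb}(\C^3))$.
\end{corx}

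In \cite[\S4]{Go2} this is proved when $G$ is abelian and the quotient is finite dimensional and either self-injective or of finite global dimension.

Donovan and Wemyss \cite{DW} attach a twist endofunctor to a crepant contraction with a relative tilting bundle. They prove that it is an equivalence when the base has hypersurface singularities, the sheaf of contraction algebras is Cohen--Macaulay, and the universal object is perfect. For crepant resolutions of threefolds, we show that it is always an equivalence (\ref{dw}).

\subsection{Further connections to the literature}
Zhang \cite[Theorem 3.6]{Zh}, working in characteristic zero, shows that restriction along any map of dg algebras is spherical as soon as its twist is invertible. Our criterion decides when this happens for quotients of Gorenstein orders. For the outer resolution of $uv=x^2y$, the contraction algebra fails the relative sphericity condition of \cite{DW}, and \cite[\S7.6.2]{Zh} obtains a spherical functor by passing to a dg thickening. By Theorem~\ref{C}, restriction from the contraction algebra itself is spherical too.

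Tilting ideals of Calabi--Yau algebras go back to \cite{IR,BIRS}, and appear in the mutation theory of \cite[\S6]{IW}. For $d=3$, the bound in Theorem~\ref{D} is the counterpart of the theorem of Keller and Reiten \cite{KR} that cluster-tilted algebras are Gorenstein of dimension at most one. Our proofs use three known devices: Bridgeland's argument for essential surjectivity \cite{Br}, Bongartz completion \cite{Bo}, and Iyama's observation that silting complexes over Gorenstein orders are tilting \cite[Proposition A.2]{KM}.

\section{Conventions and known results}

\subsection{Conventions}
All rings are algebras over the field $K$, which acts centrally on bimodules. Modules are right modules unless we say otherwise, and $\D(\Lambda)$ is the unbounded derived category of a ring $\Lambda$. A complex is \emph{perfect} if it lies in $\thick\Lambda$, where $\thick X$ denotes the smallest triangulated subcategory containing $X$ and closed under summands.

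A complex of $\Lambda$-bimodules is \emph{invertible} if it has an inverse for $\Lt_\Lambda$. This notion is left--right symmetric.

\begin{theorem}[\cite{Ri,Ke}]\label{rickard}
For a complex $X$ of $\Lambda$-bimodules, the following are equivalent.
\begin{enumerate}
\item $X$ is invertible.
\item $\RHom_\Lambda(X,-)$ is an autoequivalence of $\D(\Lambda)$.
\item $\thick X=\thick\Lambda$ in $\D(\Lambda)$, and left multiplication $\Lambda\to\RHom_\Lambda(X,X)$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

An invertible complex is perfect on both sides. Hence, for noetherian $\Lambda$, the equivalence restricts to $\Db(\modu\Lambda)$.

\subsection{Twist and cotwist}
Let $p\colon A\to B$ be a surjection with kernel $I$, and let
\[ W=\cone\bigl(B\Lt_AB\to B\bigr) \]
be the cone of multiplication, formed in the derived category of $B$-bimodules. By \cite{Go1}, the twist and the cotwist around $F$ are
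\[ \cT=\RHom_A(I,-)\qquad\text{and}\qquad \cC=\RHom_B(W,-). \]
The functor $F$ is \emph{spherical} if both are autoequivalences \cite{AL}. They then restrict to autoequivalences of $\Db(\modu A)$ and $\Db(\modu B)$.

\subsection{Duality}
Throughout, $R$ is a noetherian Cohen--Macaulay $K$-algebra of finite Krull dimension $d$, with a module $\omega$ which is a canonical module at every prime. We compute $(-)^\dagger$ as $\Hom_R(-,J)$, for a fixed injective resolution $J$ of $\omega$. For a module finite $R$-algebra $\Lambda$, this is a duality between $\Db(\modu\Lambda)$ and $\Db(\modu\Lambda^\op)$.

If $M\in\modu R$, then $M^\dagger$ has cohomology in degrees $[0,d]$, and $\HH^0(M^\dagger)=0$ if and only if $M$ is torsion. If $R$ is local, then on complexes with finite length cohomology $(-)^\dagger$ is Matlis duality followed by $[-d]$.

Being a Gorenstein order is preserved by localisation, completion and passage to the opposite algebra. The next lemma is standard; compare \cite[\S3]{IR}.

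\begin{lemma}\label{duality}
Let $A$ be a Gorenstein order and let $X,Y\in\Db(\modu A)$.
\begin{enumerate}
\item $\RHom_A(Y,A)\cong Y^\dagger$, as complexes of bimodules if $Y$ is one.
\item If $X$ is perfect, then $\RHom_A(Y,X)\cong\RHom_A(X,Y)^\dagger$, naturally in $X$ and $Y$.
\item A perfect $A$-module has projective dimension at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The bimodule $A$ is quasi-isomorphic to $\Hom_R(A,J)$, whose terms are injective $A$-modules, so (1) follows by adjunction. For (2), note that $\RHom_A(X,Y)\cong Y\Lt_AX^\dagger$ by (1). The dual of this complex is $\RHom_A(Y,X^{\dagger\dagger})$. Finally, if $M\neq0$ has projective dimension $n<\infty$, then $\HH^n(M^\dagger)=\Ext^n_A(M,A)\neq0$.
\end{proof}

\section{Spherical twists for Gorenstein orders}

\subsection{Setting}

\begin{setup}\label{setup}
Let $A$ be a Gorenstein $R$-order and let $p\colon A\to B$ be a surjection with kernel $I$. Assume that $B$ is torsion, and perfect as a right $A$-module.
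\end{setup}

The complex $\RHom_A(B,A)$ is perfect over $A^\op$. By \ref{duality}(1) it is isomorphic to $B^\dagger$, so its left $A$-action factors through $B$. This has the following consequence.

\begin{lemma}\label{split}
Under Setup~\ref{setup}, the following hold.
\begin{enumerate}
\item The map $\iota\colon B^\dagger\cong\RHom_A(B,A)\to\RHom_A(B,B)$ induced by $p$ has a retraction $\mu$, which is a morphism in the derived category of $B$-bimodules.
\item For every $k\geq1$ there is an exact sequence
\[ 0\to\Ext^k_A(B,A)\to\Ext^k_A(B,B)\to\Ext^k_A(I,I)\to0. \]
\item Left multiplication $A\to\End_A(I)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $B$ is perfect, $\RHom_A(B,-)\cong-\Lt_AB^\dagger$. This identifies $\iota$ with
\[ p\otimes1\colon A\Lt_AB^\dagger\to B\Lt_AB^\dagger. \]
Take $\mu\colon B\Lt_AB^\dagger\to B^\dagger$ to be the left action of $B$.

(2) By (1), the map $\Ext^k_A(B,A)\to\Ext^k_A(B,B)$ is injective for all $k$. Its cokernel is therefore $\Ext^{k+1}_A(B,I)$, which is $\Ext^k_A(I,I)$ when $k\geq1$.

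(3) The kernel is $\Hom_A(B,A)=\HH^0(B^\dagger)$, which vanishes as $B$ is torsion. For surjectivity, view $\phi\in\End_A(I)$ as a map $I\to A$. Its class in $\Ext^1_A(B,A)$ is sent to zero in $\Ext^1_A(B,B)$, because $p\phi=0$. By (1) the class is zero. So $\phi$ extends to an endomorphism of $A_A$, that is, to a left multiplication.
\end{proof}

Serre duality now halves the range in which vanishing has to be checked.

\begin{prop}\label{half}
Under Setup~\ref{setup}, suppose that
\begin{equation}\label{van}
\Ext^k_A(I,I)=0\quad\text{for }1\leq k\leq d/2.
\end{equation}
Then $\Ext^k_A(I,I)=0$ for all $k\geq1$. Hence $A\to\RHom_A(I,I)$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
Put $\cE=\RHom_A(I,I)$ and $Y=\tau_{\geq1}\cE$, and suppose that $Y\neq0$. Localise at a prime which is minimal in the support of $\HH^*(Y)$. Then $R$ is local of some dimension $h\leq d$, and $\HH^*(Y)$ is nonzero of finite length. We have $h\geq1$, since $I=A$ at minimal primes.

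Choose $m$ with $\HH^m(Y)\neq0$, and put $j=h-m$. By \eqref{van} we have $m>h/2$, so $j<h/2$. Moreover $\HH^j(Y^\dagger)\neq0$ by Matlis duality, and all cohomology of $Y^\dagger$ has finite length.

By \ref{split}(3) there is a triangle $A\to\cE\to Y\to A[1]$. Since $\cE^\dagger\cong\cE$ by \ref{duality}(2), dualising gives a triangle
\[ Y^\dagger\to\cE\to A\to Y^\dagger[1] \]
in $\D(R)$. If $j\neq0,1$, then $\HH^j(Y^\dagger)$ embeds in $\HH^j(\cE)$, which is zero because $j<h/2$. So $j$ is $0$ or $1$. Consider the exact sequence of $R$-modules
\[ 0\to\HH^0(Y^\dagger)\to A\to A\to\HH^1(Y^\dagger)\to\HH^1(\cE). \]
As $A$ has depth $h\geq1$, the first term vanishes, and so $j=1$. Then $h\geq3$ and $\HH^1(\cE)=0$. The depth lemma shows that $\HH^1(Y^\dagger)$ has depth at least $h-1$. This is impossible for a nonzero module of finite length.
\end{proof}

\subsection{The criterion}
We first compute the cotwist. This does not require it to be an equivalence.

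\begin{prop}\label{cotwist}
Assume Setup~\ref{setup} and \eqref{van}. Then $\cC\cong-\Lt_BB^\dagger[-1]$, and in $\D(B^\op)$ we have
\begin{equation}\label{dualI}
B^\dagger[1]\cong\RHom_B(I\Lt_AB,B).
\end{equation}
In particular $B^\dagger$ is perfect as a complex of left $B$-modules.
\end{prop}

\begin{proof}
Put $E=\RHom_A(B,B)$. By \ref{split}(2) and \ref{half}, the map $\HH^k(\iota)$ is bijective for $k\geq1$, and hence so is $\HH^k(\mu)$. Since $B^\dagger$ has cohomology in positive degrees, $\mu$ induces an isomorphism $\tau_{\geq1}E\cong B^\dagger$ of bimodule complexes.

By adjunction $E\cong\RHom_B(B\Lt_AB,B)$. So applying $\RHom_B(-,B)$ to the triangle defining $W$ gives a triangle of bimodule complexes
\[ \RHom_B(W,B)\to B\to E\to\RHom_B(W,B)[1], \]
in which $B\to E$ is the inclusion of $\HH^0(E)=\End_A(B)$. Thus $\RHom_B(W,B)\cong B^\dagger[-1]$. As $B$ is perfect over $A$, the complex $W$ is perfect over $B$ on the right. Therefore $\cC\cong-\Lt_B\RHom_B(W,B)$, which proves the first claim.

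Similarly, in the triangle $E\to\RHom_A(A,B)\to\RHom_A(I,B)\to E[1]$ the first map is bijective on $\HH^0$. Hence $\RHom_A(I,B)\cong(\tau_{\geq1}E)[1]$, and \eqref{dualI} follows by adjunction. Finally, $I\Lt_AB$ is perfect over $B$, so its dual is perfect over $B^\op$.
\end{proof}

\begin{prop}\label{equiv}
Assume Setup~\ref{setup} and \eqref{van}. The following are equivalent.
\begin{enumerate}
\item $B$ is perfect as a left $A$-module.
\item $I$ is an invertible complex of $A$-bimodules.
\item $B^\dagger$ is perfect as a complex of right $B$-modules.
\item $B\in\thick B^\dagger$ in $\D(B^\op)$.
\item $F$ is spherical.
\end{enumerate}
\end{prop}

\begin{proof}
(1)$\Rightarrow$(2). The functor $\Phi=-\Lt_AI$ is left adjoint to $\cT$. Both preserve coproducts, and the unit is an isomorphism at $A$ by \ref{half}. So $\Phi$ is fully faithful. By \ref{duality}(1), applied on both sides,
\[ \cT(A)\cong I^\dagger\cong\RHom_{A^\op}(I,A), \]
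and this is a perfect complex of right modules by (1). Hence $\Phi\cT(A)\in\thick I$. Complete the counit to a triangle
\[ \Phi\cT(A)\to A\to Z\to\Phi\cT(A)[1]. \]
Then $Z$ is perfect and $\RHom_A(I,Z)=0$. By \ref{duality}(2) also $\RHom_A(Z,I)=0$. The last map of the triangle therefore vanishes, and $Z$ is a direct summand of $A$. At a minimal prime of $R$ we have $I=A$, so $Z$ vanishes there. A maximal Cohen--Macaulay module has no nonzero torsion submodule, so $Z=0$. Thus $A\in\thick I$, and $I$ is invertible by \ref{rickard}.

(2)$\Rightarrow$(3). By the left-handed version of \ref{rickard}, the surjection $A^\op\to B^\op$ satisfies Setup~\ref{setup} and \eqref{van}. Apply \ref{cotwist} to it.

(3)$\Rightarrow$(4). Apply the duality $(-)^\dagger$ to the relation $B^\dagger\in\thick B$.

(4)$\Rightarrow$(1). Restrict to $A^\op$, over which $B^\dagger\cong\RHom_A(B,A)$ is perfect.

Thus (1)--(4) are equivalent, and (5) implies (2) by \ref{rickard}. Suppose that (1)--(4) hold. Then $\cT$ is an equivalence. In $\D(B^\op)$ we have $\thick B^\dagger=\thick B$, by (4) and \ref{cotwist}. Also $B^\op\to\RHom_{B^\op}(B^\dagger,B^\dagger)$ is a quasi-isomorphism, because $(-)^\dagger$ is a duality. So $B^\dagger$ is invertible by \ref{rickard}, and $\cC$ is an equivalence by \ref{cotwist}.
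\end{proof}

\begin{theorem}\label{main}
Let $A$ be a Gorenstein order and let $p\colon A\to B$ be any surjection, with kernel $I$. The following are equivalent.
\begin{enumerate}
\item $F$ is spherical.
\item $\cT=\RHom_A(I,-)$ is an autoequivalence.
\item $B$ is torsion, $B$ is perfect over $A$ on both sides, and \eqref{van} holds.
\item $B$ is torsion, $B$ is perfect over $A$ on both sides, and $\Ext^k_A(B,A)\to\Ext^k_A(B,B)$ is surjective for $1\leq k\leq d/2$.
\end{enumerate}
In this case $B^\dagger$ is invertible and $\cC\cong-\Lt_BB^\dagger[-1]$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2). If (2) holds, then $I$ is invertible, so $B$ is perfect on both sides and $A\cong\RHom_A(I,I)$. In particular the left annihilator $\Hom_A(B,A)=\HH^0(B^\dagger)$ of $I$ is zero, so $B$ is torsion. This gives (3). Conditions (3) and (4) are equivalent by \ref{split}(2). That (3) implies (1) and the final statement follows from \ref{cotwist}, \ref{equiv} and its proof.
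\end{proof}

\subsection{Dimension at most three}
In low dimension, perfectness on the left comes for free.

\begin{lemma}\label{twoterm}
Assume Setup~\ref{setup} and \eqref{van}. If $I\Lt_AB$ is isomorphic to a complex of finitely generated projective $B$-modules in two adjacent degrees, then $F$ is spherical.
\end{lemma}

\begin{proof}
We check \ref{equiv}(1). By \ref{duality}(3), it says that a $d$th syzygy of ${}_AB$ is projective, and this can be tested after completing at the maximal ideals of $R$. So we may assume that $R$ is complete local, and check \ref{equiv}(4) instead. The category of perfect complexes of left $B$-modules is then Krull--Schmidt.

By \eqref{dualI}, some shift $X$ of $B^\dagger$ is a complex of projectives in degrees $-1$ and $0$. By duality, $\Hom(X,X[i])=0$ for $i\neq0$ and $\End(X)\cong B^\op$. Hence $X$ and $B$ have the same number of non-isomorphic indecomposable summands. Choose a right $\add X$-approximation $X_0\to B[1]$, and complete it to a triangle
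\[ B\to X'\to X_0\to B[1]. \]
Then $X'$ also lies in degrees $-1$ and $0$. The approximation property gives $\Hom(X,X'[1])=0$. Applying $\Hom(-,(X\oplus X')[1])$ to the triangle then gives $\Hom(X',(X\oplus X')[1])=0$. So $X\oplus X'$ has no self-extensions in positive degrees, and $B\in\thick(X\oplus X')$. In other words, $X\oplus X'$ is silting.

In a Krull--Schmidt triangulated category, all silting objects have the same number of non-isomorphic indecomposable summands \cite[Theorem 2.27]{AI}. Therefore $X'\in\add X$, and $B\in\thick X$.
\end{proof}

\begin{theorem}\label{low}
Assume Setup~\ref{setup}.
\begin{enumerate}
\item If $d\leq2$, then $F$ is spherical if and only if $\Ext^1_A(I,I)=0$.
\item If $d\leq3$ and $I=I^2$, then $F$ is spherical.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{duality}(3), the projective dimension of $I$ is at most $\max(d-1,0)$. So (1) follows from \ref{twoterm} and \ref{main}.

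For (2), the group $\Ext^1_A(B,B)$ is a quotient of $\Hom_A(I,B)=\Hom_B(I/I^2,B)=0$. By \ref{split}(2) we get $\Ext^1_A(I,I)=0$, which gives \eqref{van} since $d\leq3$. Take a projective resolution $P_2\to P_1\to P_0$ of $I$. The map $P_1\otimes_AB\to P_0\otimes_AB$ has cokernel $I/I^2=0$, so it splits. Hence $I\Lt_AB$ is isomorphic to a complex of projectives in degrees $-2$ and $-1$, and \ref{twoterm} applies.
\end{proof}

\begin{example}\label{sharp}
Let $1\leq k\leq d/2$. Let $G=\mu_k\times\mu_{d-k}$ act on $V=\C^k\oplus\C^{d-k}$ by scalars on each summand. Then $G\subset\SL(V)$, so the skew group algebra $A=\C[[x_1,\dots,x_d]]\#G$ is a Gorenstein order of global dimension $d$ \cite[\S3]{IR}. Let $B=\C$ be the quotient given by the trivial representation. The Koszul complex shows that $\Ext^i_A(B,B)\cong(\bigwedge^iV)^G$, which is nonzero exactly for $i=0,k,d-k,d$.

By \ref{split}(2), condition \eqref{van} fails in degree $k$ and in no other degree. If $k\geq2$, then $I/I^2=\Tor_1^A(B,B)=0$. So \ref{low}(2) fails in every dimension $d\geq4$.
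\end{example}

\section{Finite dimensional quotients}

In this section $R$ is local with residue field $K$, and $d\geq1$. A finite dimensional quotient $B$ is then torsion, and $B^\dagger\cong DB[-d]$ as bimodules. We write $\cN=-\Lt_BDB$ for the Nakayama functor. Recall that $\idim B_B$ is the projective dimension of the left module $DB$, and similarly on the other side.

\subsection{The Gorenstein property}

\begin{setup}\label{fdsetup}
Let $A$ be a Gorenstein $R$-order, and let $B=A/I$ be nonzero and finite dimensional. Assume that $B$ is perfect as a right $A$-module, and that $\Ext^k_A(B,B)=0$ for $1\leq k\leq d/2$.
\end{setup}

\begin{theorem}\label{fd}
Under Setup~\ref{fdsetup}, the following hold.
\begin{enumerate}
\item $\Ext^k_A(B,B)=0$ for all $k\neq0,d$, and $\cC\cong\cN[-d-1]$.
\item $\idim B_B\leq d-1$, with equality if and only if $I\neq I^2$.
\item $F$ is spherical if and only if $B$ is perfect as a left $A$-module, if and only if $B$ is Iwanaga--Gorenstein.
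\end{enumerate}
\end{theorem}

\begin{proof}
Condition \eqref{van} holds by \ref{split}(2). So (1) follows from \ref{split}(2), \ref{half} and \ref{cotwist}.

(2) Let $Y$ be the minimal complex of projective $B$-modules isomorphic to $I\Lt_AB$. It lies in degrees $[1-d,0]$, and $Y^0\neq0$ if and only if $\HH^0(Y)=I/I^2$ is nonzero. The complex $\Hom_B(Y,B)$ is minimal and lies in degrees $[0,d-1]$. By \eqref{dualI} it is isomorphic to $DB[1-d]$, so up to shift it is the minimal projective resolution of ${}_BDB$. This resolution has length at most $d-1$, with equality exactly when $Y^0\neq0$.

(3) Condition \ref{equiv}(3) says that $\idim{}_BB<\infty$. Now use (2) and \ref{equiv}.
\end{proof}

Self-injective algebras and algebras of finite global dimension are Iwanaga--Gorenstein, so \ref{fd} contains Theorem~\ref{A}.

\subsection{Realising a given algebra}
The following converse of \ref{fd}(2) has a hypothesis on one side only. This is what will link the problem to Gorenstein symmetry.

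\begin{theorem}\label{realise}
Let $d\geq2$, and let $B\neq0$ be a finite dimensional $K$-algebra with $\idim B_B\leq d-2$. Then there are a Gorenstein order $A$ over a power series ring in $d$ variables over $K$, and an idempotent $e\in A$, such that $A/AeA\cong B$, the right $A$-module $B$ is perfect, and $\Ext^k_A(B,B)=0$ for $k\neq0,d$.
\end{theorem}

The proof occupies the rest of this subsection. We first construct an order $\Gamma$ and a perfect module $P$ with the required self-extensions. The module $P$ is an extension of $B$ by $DB$. We then tilt $\Gamma$ so as to remove the part $DB$.

Let $T=B\ltimes DB$ be the trivial extension, graded by $T_0=B$ and $T_1=DB$. Let $Y_\bullet$ be the minimal graded projective resolution of the left $T$-module $B$, and write $Y_{j,b}$ for the part of $Y_j$ of degree $b$.

\begin{lemma}\label{strand}
We have $Y_0=T$, and $Y_j$ lies in positive degrees for $j\geq1$. Moreover, the complex
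\[ 0\to Y_{d-1,1}\to\dots\to Y_{1,1}\to Y_{0,1}\to0 \]
is exact.
\end{lemma}

\begin{proof}
The first syzygy of $B$ is $DB$, placed in degree one. This gives the first statement. If a graded $T$-module lies in positive degrees, then the degree one part of its projective cover is the projective cover over $B$ of its degree one part. Hence $\dots\to Y_{2,1}\to Y_{1,1}$ is the minimal projective resolution of the left $B$-module $Y_{0,1}=DB$. By hypothesis this has length at most $d-2$.
\end{proof}

Choose $n\geq1$ such that $Y_0,\dots,Y_{d-1}$ lie in degrees at most $n$, and put $N=(n+1)d$. Then
\begin{equation}\label{digits}
\text{the integers } bd+k,\text{ with } 0\leq b\leq n \text{ and } 0\leq k\leq d-1,\text{ are distinct modulo } N.
\end{equation}
Set
\[ S=K[[t_1,\dots,t_d]],\qquad R=K[[t_1^N,\dots,t_d^N]],\qquad \Lambda=T\otimes_KS. \]
We grade $\Lambda$ by $\Z/N$, and call this grading the \emph{weight}. Each $t_i$ has weight $1$. An element of degree $b$ in $T$, or in any $Y_j$, has weight $bd$. Consider the matrix algebra
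\[ \Gamma=(\Lambda_{i-j})_{i,j\in\Z/N}\subset M_N(\Lambda), \]
with diagonal idempotents $e_i$.

Left $\Gamma$-modules are the same as graded left $\Lambda$-modules $L$, with $e_iL=L_i$. Under this identification, $\Gamma e_i$ is the free module on a generator of weight $i$. Right $\Gamma$-modules are the same as graded right $\Lambda$-modules $M$, with $Me_i=M_{-i}$. We have $M\otimes_\Gamma L=(M\otimes_\Lambda L)_0$.

\begin{lemma}\label{Gamma}
$\Gamma$ is a Gorenstein $R$-order.
\end{lemma}

\begin{proof}
The form $(b,\phi)\mapsto\phi(1)$ makes $T$ a symmetric $K$-algebra, and it is supported in weight $d$. The $R$-module $S$ is free on the monomials with all exponents less than $N$. Taking the coefficient of $(t_1\cdots t_d)^{N-1}$ gives a form $S\to R$ which induces a perfect pairing and is supported in weight $-d$.

The tensor product $\tau\colon\Lambda\to R$ of these two forms induces a perfect symmetric pairing and is supported in weight $0$. So it pairs $\Lambda_i$ perfectly with $\Lambda_{-i}$. Hence the form $(x_{ij})\mapsto\sum_i\tau(x_{ii})$ induces a bimodule isomorphism $\Gamma\cong\Hom_R(\Gamma,R)$, and $\Gamma$ is free over $R$.
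\end{proof}

Let $V$ be the span of $t_1,\dots,t_d$, and let $S\otimes\bigwedge^\bullet V$ be the Koszul resolution of $K$ over $S$. Its tensor product with $Y_\bullet$ has terms
\[ Q_i=\bigoplus_{j+k=i}Y_j\otimes_KS\otimes_K\textstyle\bigwedge^kV. \]
The complex $Q_\bullet$ is a projective resolution of the left $\Gamma$-module $L=B$, which is placed in weight $0$. Put $f=1-e_0$, so that $fL=0$. We have $Q_0=\Gamma e_0$. For $1\leq i\leq d-1$, the module $Q_i$ is generated in weights $bd+k$ with $b\leq n$, $k\leq d-1$ and $(b,k)\neq(0,0)$, by \ref{strand}. So \eqref{digits} gives
\begin{equation}\label{addf}
Q_i\in\add\Gamma f\quad\text{for }1\leq i\leq d-1.
\end{equation}
Define
\[ U=(Q_{d-1}\to\dots\to Q_1\to Q_0), \]
with $Q_{d-1}$ in cohomological degree $0$ and $Q_0$ in degree $d-1$. Let
\[ X=\Hom_{\Gamma^\op}(U\oplus\Gamma f,\Gamma), \]
which is a perfect complex of right $\Gamma$-modules, and put $A=\End_{\D(\Gamma)}(X)$.

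\begin{lemma}\label{tilt}
$X$ is a tilting complex, and $A$ is a Gorenstein $R$-order.
\end{lemma}

\begin{proof}
By \eqref{addf} we have $\Gamma e_0\in\thick(U\oplus\Gamma f)$, so $\thick X=\thick\Gamma$.

Let $i>0$. The only cohomology of $U$ in positive degrees is $\HH^{d-1}(U)=L$, so $\Hom(\Gamma f,U[i])=f\HH^i(U)=0$. Since $U$ is a complex of projectives in non-negative degrees, $\Hom(U,\Gamma f[i])=0$. Next, $U$ is filtered by the complexes $U^j[-j]$ with $0\leq j\leq d-1$, and
\[ \Hom(U^j[-j],U[i])=\Hom_{\Gamma^\op}(U^j,\HH^{i+j}(U)). \]
For $j\leq d-2$ this vanishes by \eqref{addf}, because $fL=0$. For $j=d-1$ it vanishes because $\HH^{i+j}(U)=0$. So $\Hom(U,U[i])=0$.

It follows that $\cE=\RHom_\Gamma(X,X)$ has no cohomology in positive degrees. Therefore $\cE^\dagger$ has none in negative degrees. But $\cE\cong\cE^\dagger$ by \ref{Gamma} and \ref{duality}(2). So $\cE\cong A$, the complex $X$ is tilting, and $A\cong A^\dagger$. This last isomorphism is one of bimodules, since \ref{duality}(2) is natural in both variables.
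\end{proof}

Finally, let $P$ be the right $\Gamma$-module $\Lambda/(t_1,\dots,t_d)=T$, shifted so that its generator has weight $-d$. Thus $Pe_d=B$ and $Pe_0=DB$, while $Pe_i=0$ for all other $i$.

\begin{lemma}\label{P}
The module $P$ is perfect, $\Ext^k_\Gamma(P,P)=0$ for $k\neq0,d$, and $P\otimes_\Gamma U$ is acyclic.
\end{lemma}

\begin{proof}
The Koszul complex on $t_1,\dots,t_d$ is a finite projective resolution of $P$. Since the $t_i$ annihilate $P$, the group $\Ext^k_\Gamma(P,P)$ is the tensor product of $\bigwedge^kV^*$ with the weight $k$ part of $T$. As $T$ has weights $0$ and $d$ only, and $N>d$, this is zero unless $k=0$ or $k=d$.

The term $P\otimes_\Gamma Q_i$ is the weight $d$ part of $\bigoplus_{j+k=i}Y_j\otimes\bigwedge^kV$, and the Koszul differential acts on it as zero. For $i\leq d-1$, it follows from \eqref{digits} that only $b=1$ and $k=0$ contribute. So $P\otimes_\Gamma U$ is the exact complex of \ref{strand}.
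\end{proof}

\begin{proof}[Proof of \ref{realise}]
By \ref{tilt} and \cite{Ri,Ke}, the functor $\RHom_\Gamma(X,-)$ is an equivalence $\D(\Gamma)\to\D(A)$. By \ref{P}, the image of $P$ has the cohomology of
\[ (P\otimes_\Gamma U)\oplus Pf\simeq Pe_d=B. \]
So this image is the module $M=\Hom_{\D(\Gamma)}(X,P)$. Moreover $M$ is perfect, and $\Ext^k_A(M,M)=0$ for $k\neq0,d$.

The algebra $B=T_0$ acts on $P$ by left multiplication. This makes $M$ a $B$-$A$-bimodule, which is free of rank one over $B$ on the generator $m_0=1\in Pe_d$. The formula $m_0a=p(a)m_0$ therefore defines an algebra homomorphism $p\colon A\to B$, and $M\cong B$ as right $A$-modules.

Let $\varepsilon\in A$ be the projection onto the summand $e_d\Gamma$ of $f\Gamma\subset X$. Then $\varepsilon A\varepsilon=e_d\Gamma e_d=\Lambda_0$. On this ring, $p$ is the surjection $\Lambda_0\to B$ which kills $DB$ and the $t_i$. Hence $p$ is surjective, and Setup~\ref{fdsetup} holds.

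It remains to identify $I=\ker p$. Put $e=1-\varepsilon$. Then $e\in I$, and $A/AeA$ is a quotient of $\Lambda_0$. Some power of the kernel of $\Lambda_0\to B$ lies in $\m\Lambda_0$, where $\m$ is the maximal ideal of $R$. So $I/AeA$ is contained in the radical of $A/AeA$. On the other hand $I=I^2$ by \ref{fd}(2), since $\idim B_B\leq d-2$. Nakayama's lemma gives $I=AeA$.
\end{proof}

\subsection{Consequences}

\begin{theorem}\label{class}
Let $B\neq0$ be a finite dimensional $K$-algebra.
\begin{enumerate}
\item Let $d\geq2$. There is a surjection from a Gorenstein order of dimension $d$ onto $B$, with idempotent kernel and with $F$ spherical, if and only if $B$ is Iwanaga--Gorenstein and $\idim B_B\leq d-2$.
\item There is a surjection from some Gorenstein order of positive dimension onto $B$ with $F$ spherical if and only if $B$ is Iwanaga--Gorenstein.
\end{enumerate}
\end{theorem}

\begin{proof}
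If $F$ is spherical, then Setup~\ref{fdsetup} holds by \ref{main}(4), because $\Ext^k_A(B,A)=0$ for $k<d$. So both conditions are necessary by \ref{fd}. They are sufficient by \ref{realise} and \ref{fd}(3).
\end{proof}

\begin{theorem}\label{gsc}
For a field $K$, the following are equivalent.
\begin{enumerate}
\item Every finite dimensional $K$-algebra $B$ with $\idim B_B<\infty$ is Iwanaga--Gorenstein.
\item In every instance of Setup~\ref{fdsetup}, the functor $F$ is spherical.
\item In every instance of Setup~\ref{fdsetup} with $I=AeA$ for an idempotent $e$, the functor $F$ is spherical.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{fd}, (1) implies (2), which clearly implies (3). Assume (3), and let $B\neq0$ satisfy $\idim B_B<\infty$. Apply \ref{realise} with $d=\idim B_B+2$. Then $F$ is spherical, so $B$ is Iwanaga--Gorenstein by \ref{fd}(3).
\end{proof}

By \ref{fd}(1), the Ext condition of Setup~\ref{fdsetup} is equivalent to that of Theorem~\ref{A}. So \ref{gsc} proves Theorem~\ref{E}. The conclusion of \ref{gsc}(2) holds unconditionally if $A$ has finite global dimension, by \ref{fd}(3), and in the cases covered by \ref{low}.

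\begin{remark}
The bound $d-2$ in \ref{realise} cannot be raised to $d-1$, even if we allow $I\neq I^2$. Let $d=2$, let $B$ be the path algebra of the $3$-Kronecker quiver, and suppose that Setup~\ref{fdsetup} holds. Then $F$ is spherical, and $\cC[2]=\cN[-1]$ is the Auslander--Reiten translation $\tau$.

Write $I_r$ for the $r$th derived tensor power of $I$. The standard relation $\cT F\cong F\cC[2]$ of \cite[\S1.3]{Ad} gives $B\Lt_AI_r\cong F(\tau^{-r}B)$, which is a module. The triangles $I_{r+1}\to I_r\to B\Lt_AI_r$ then show inductively that $I_r\cong I^r$ and $I^r/I^{r+1}\cong\tau^{-r}B$. So $\dim_KA/I^r$ grows exponentially. This is impossible, since $I$ contains $\m^aA$ for some $a$.
\end{remark}

We finish by asking whether Ext vanishing alone forces $B$ to be perfect. Tachikawa's second conjecture for symmetric $K$-algebras states that a finite dimensional module with no self-extensions in positive degrees is projective. According to \cite{OAI}, it fails for $K=\mathbb{F}_2(q,H_1,H_2)$.

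\begin{prop}\label{tachikawa}
Suppose that Tachikawa's second conjecture fails for some symmetric $K$-algebra. Then for every $d\geq1$ there is a Gorenstein order $A$ of dimension $d$ with a finite dimensional quotient $B$, such that $\Ext^k_A(B,B)=0$ for $k\neq0,d$ but $B$ is not perfect. In particular $F$ is not spherical.
\end{prop}

\begin{proof}
By the theorem of Chen, Fang and Xi \cite[\S1]{CFX}, the hypothesis yields an indecomposable finite dimensional symmetric algebra $C$ with a strong idempotent ideal $H\neq0,C$. Thus $H=H^2$, and $B=C/H$ satisfies $\Ext^k_C(B,B)=0$ for $k>0$.

If $B$ were projective over $C$, then $C\cong H\oplus B$ as right modules. Here $\Hom_C(H,B)=0$, and so $\Hom_C(B,H)=0$ because $C$ is symmetric. This contradicts indecomposability. As $C$ is self-injective, $B$ therefore has infinite projective dimension over $C$.

Let $A_0\to K$ be the surjection $K[[t]]\to K$ if $d=1$, and the one given by \ref{realise} if $d\geq2$. Then $A=C\otimes_KA_0$ is a Gorenstein order with quotient $B$, and the K\"unneth formula gives the Ext vanishing. Since $A$ is projective over $C$, the module $B$ is not perfect over $A$.
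\end{proof}

\section{Applications to skew group algebras and crepant resolutions}

\subsection{Noncommutative crepant resolutions}
Let $R$ be a normal Gorenstein domain. A \emph{noncommutative crepant resolution} of $R$ is an algebra $A=\End_R(M)$, with $M\neq0$ reflexive, which is maximal Cohen--Macaulay over $R$ and has finite global dimension. Such an algebra is a Gorenstein order \cite[2.4]{IR}.

\begin{cor}\label{nccr}
Let $A$ be a noncommutative crepant resolution with $d\leq3$, and let $I\neq0$ be an ideal. Then $F\colon\D(A/I)\to\D(A)$ is spherical if and only if $\Ext^1_A(I,I)=0$. This holds whenever $I=I^2$.
\end{cor}

\begin{proof}
At the generic point $A$ is a matrix algebra, so $A/I$ is torsion. It is perfect on both sides since $A$ has finite global dimension. Apply \ref{main} and \ref{low}.
\end{proof}

\subsection{$G$-Hilbert schemes}
Let $G\subset\SL(3,\C)$ be finite. Then $A=\C[x,y,z]\#G$ is a noncommutative crepant resolution of the invariant ring $\C[x,y,z]^G$, and \cite{BKR} gives an equivalence
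\[ \Phi_G\colon\Db(\modu A)\to\Db(\coh G\text{-}\mathrm{Hilb}(\C^3)). \]
Composing a spherical functor with an equivalence conjugates its twist and leaves its cotwist unchanged. So \ref{nccr} has the following consequence.

\begin{cor}\label{mckay}
Let $I\neq0$ be an idempotent ideal of $A$, and put $B=A/I$. Then $\Phi_GF$ is spherical, with twist $\Phi_G\circ\RHom_A(I,-)\circ\Phi_G^{-1}$ and cotwist $-\Lt_BB^\dagger[-1]$.
\end{cor}

In particular, every nonempty set of irreducible representations of $G$ gives a spherical twist, through the ideal generated by the corresponding idempotents of $\C G$.

\begin{example}
Let $G=\frac1n(1,1,n-2)$ with $n>3$ odd. The quotients obtained by deleting a nonempty set of vertices from the McKay quiver are studied in \cite[\S4.4]{Go2}. It is shown there that they have finite global dimension exactly when no four successive vertices remain. By \ref{mckay} all of them give spherical twists, whichever vertices remain.
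\end{example}

\begin{example}
Let $G=\frac14(1,1,2)$ and $B=A/Ae_0A$. The McKay quiver has vertex set $\Z/4$. The arrows $x$ and $y$ move one step and $z$ moves two steps. A monomial starting at a given vertex dies in $B$ exactly when one of its divisors leads to the vertex $0$. So $e_2B$ has basis $1,x,y$, while all powers of $z$ are nonzero in $e_1B$. Thus $B$ is neither finite dimensional nor Cohen--Macaulay. It gives a spherical twist nevertheless.
\end{example}

\subsection{Crepant resolutions of threefolds}
Let $K$ be algebraically closed, and let $\pi\colon X\to Y$ be a projective crepant resolution of a normal quasi-projective Gorenstein threefold, with $\mathbf{R}\pi_*\mathcal{O}_X=\mathcal{O}_Y$. Suppose that $X$ has a tilting bundle $\mathcal{V}$ relative to $Y$ with $\mathcal{O}_X$ as a summand. Put $\mathcal{A}=\pi_*\mathcal{E}nd(\mathcal{V})$, and let $\mathcal{I}\subset\mathcal{A}$ be the ideal generated by the projection $e_0$ onto $\mathcal{O}_X$. The functor $\mathsf{Twist}_X$ of \cite[5.2]{DW} is $\mathbf{R}\mathcal{H}om_{\mathcal{A}}(\mathcal{I},-)$, transported along the tilting equivalence $\Db(\coh X)\simeq\Db(\coh\mathcal{A})$.

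\begin{cor}\label{dw}
In this setting, $\mathsf{Twist}_X$ is an autoequivalence of $\Db(\coh X)$.
\end{cor}

\begin{proof}
Let $\Spec R\subset Y$ be a nonempty affine open subset, and let $A$ be the sections of $\mathcal{A}$ over it. By \cite[\S2]{DW}, the algebra $A$ is maximal Cohen--Macaulay and is the endomorphism ring of a reflexive $R$-module. Since $X$ is smooth, every finitely generated $A$-module is perfect. So $A$ is a noncommutative crepant resolution, and $Ae_0A$ is invertible by \ref{nccr}.

It follows that the adjoint functors $-\Lt_{\mathcal{A}}\mathcal{I}$ and $\mathbf{R}\mathcal{H}om_{\mathcal{A}}(\mathcal{I},-)$ preserve $\Db(\coh\mathcal{A})$. Their unit and counit are isomorphisms over every affine open subset of $Y$, and hence are isomorphisms.
\end{proof}

\begin{thebibliography}{BIRS}

\bibitem[Ad]{Ad} N.~Addington, \emph{New derived symmetries of some hyperk\"ahler varieties}, Algebr. Geom. \textbf{3} (2016), 223--260.

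\bibitem[AI]{AI} T.~Aihara and O.~Iyama, \emph{Silting mutation in triangulated categories}, J. Lond. Math. Soc. (2) \textbf{85} (2012), 633--668.

\bibitem[AL]{AL} R.~Anno and T.~Logvinenko, \emph{Spherical DG-functors}, J. Eur. Math. Soc. \textbf{19} (2017), 2577--2656.

\bibitem[AR]{AR} M.~Auslander and I.~Reiten, \emph{Applications of contravariantly finite subcategories}, Adv. Math. \textbf{86} (1991), 111--152.

\bibitem[Bo]{Bo} K.~Bongartz, \emph{Tilted algebras}, in Representations of algebras (Puebla, 1980), Lecture Notes in Math. \textbf{903}, Springer, 1981, 26--38.

\bibitem[Br]{Br} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31} (1999), 25--34.

\bibitem[BKR]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

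\bibitem[BIRS]{BIRS} A.~B.~Buan, O.~Iyama, I.~Reiten and J.~Scott, \emph{Cluster structures for 2-Calabi--Yau categories and unipotent groups}, Compos. Math. \textbf{145} (2009), 1035--1079.

\bibitem[CFX]{CFX} H.~Chen, M.~Fang and C.~Xi, \emph{Mirror-reflective algebras and Tachikawa's second conjecture}, arXiv:2211.08037.

\bibitem[DW]{DW} W.~Donovan and M.~Wemyss, \emph{Noncommutative enhancements of contractions}, Adv. Math. \textbf{344} (2019), 99--136.

\bibitem[Go1]{Go1} M.~Godinho, \emph{A twist on ring morphisms and crepant contractions}, arXiv:2410.24030.

\bibitem[Go2]{Go2} M.~Godinho, \emph{Spherical twists for Gorenstein orders and $G$-Hilb}, arXiv:2605.14864.

\bibitem[IR]{IR} O.~Iyama and I.~Reiten, \emph{Fomin--Zelevinsky mutation and tilting modules over Calabi--Yau algebras}, Amer. J. Math. \textbf{130} (2008), 1087--1149.

\bibitem[IW]{IW} O.~Iyama and M.~Wemyss, \emph{Maximal modifications and Auslander--Reiten duality for non-isolated singularities}, Invent. Math. \textbf{197} (2014), 521--586.

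\bibitem[Ke]{Ke} B.~Keller, \emph{Deriving DG categories}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{27} (1994), 63--102.

\bibitem[KR]{KR} B.~Keller and I.~Reiten, \emph{Cluster-tilted algebras are Gorenstein and stably Calabi--Yau}, Adv. Math. \textbf{211} (2007), 123--151.

\bibitem[KM]{KM} Y.~Kimura and Y.~Mizuno, \emph{Two-term tilting complexes for preprojective algebras of non-Dynkin type}, with an appendix by O.~Iyama, arXiv:1908.02424.

\bibitem[Li]{Li} W.~Li, \emph{On a proof of the Gorenstein Symmetry Conjecture}, arXiv:2607.28011.

\bibitem[OAI]{OAI} OpenAI, \emph{A counterexample to Tachikawa's second conjecture}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Ri]{Ri} J.~Rickard, \emph{Derived equivalences as derived functors}, J. London Math. Soc. (2) \textbf{43} (1991), 37--48.

\bibitem[ST]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

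\bibitem[Sh]{Sh} L.~Shaul, \emph{Gorenstein symmetry can fail for noetherian rings}, arXiv:2611.32871.

\bibitem[Zh]{Zh} H.~Zhang, \emph{Spherical sources from derived quotients}, arXiv:2612.10166.

\end{thebibliography}

\end{document}
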